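# Universality of Glauber Dynamics for Dense Associative Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield network with interactions of order $p\ge3$ stores order $N^{p-1}$ random patterns in $N$ binary neurons. Generating-functional calculations predict that its retrieval dynamics at this load is governed by a single effective neuron with Gaussian noise and a retarded self-interaction. We prove this prediction for every load, every finite time horizon, and every temperature, including zero. The result covers random single-spin updates, sequential sweeps, and synchronous updates. The limit is the unique nondegenerate solution of the mean-field equations, and it coincides with the limit for a Gaussian Ising $p$-spin glass with a ferromagnetic term. We treat the Gaussian model for all $p\ge2$, and so also obtain the limit of Glauber dynamics in the Sherrington–Kirkpatrick model down to zero temperature. The proof replaces the rank-one tensor of each pattern by a covariance-matched Gaussian tensor along a fixed history, and then dominates the law of the history by laws with independent sites.

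## 1 Introduction

A Hopfield network stores binary patterns as attractors of a simple dynamics: a neuron is selected at random and aligned with its local field [17]. With interactions of order $p$, a network of $N$ neurons can store order $N^{p-1}$ patterns [1, 14, 22]. For $p\ge3$ these networks are known as dense associative memories [19].

Suppose that the network holds $M\sim\alpha N^{p-1}$ patterns and starts from a corrupted copy of one of them. How does its overlap with that pattern evolve? The central limit theorem describes the first update. Later updates reuse the same patterns, so their noise is correlated with the current state. Physicists have treated this feedback with generating functionals since 1987, first for pair interactions [15, 25] and recently for dense memories [7, 21]. To our knowledge, the resulting equations have not been proved for dense memories under any update schedule.

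The couplings are a sum of independent columns
$$
(\xi^\mu_I)_{|I|=p},\qquad \xi^\mu_I=\prod_{i\in I}\xi^\mu_i,
$$
one for each pattern $\xi^\mu\in\{\pm1\}^N$. A column has $\binom Np$ uncorrelated coordinates but contains only $N$ random bits. Nguyen, Lu, and Sen [23] recently proved universality of approximate message passing for columns of this kind in degree two. They decouple a whole column from the trajectory and replace it by a Gaussian column with the same covariance. The first two orders cancel, and the remaining errors can be summed over the columns.

We apply this idea to retrieval. Theorem 2.1 shows that the empirical law of the trajectories and local fields converges, identifies the limit, and shows that no other pattern acquires a macroscopic overlap. Corollary 2.2 gives the limiting energy.

The decoupling in [23] uses a leave-one-out trajectory and a Taylor expansion of smooth updates. Threshold updates admit no such expansion. Heuristically, changing a fraction $q$ of the spins moves the fields by $\sqrt q$ and so changes a fraction $\sqrt q$ of the later decisions. We therefore decouple by fixing the whole history and estimating its probability. Replacing one pattern then costs $O(N^{3-3p/2})$ in the exponent, and replacing all of them costs $O(\sqrt N)$. A triangular splitting of the covariance converts the resulting Gaussian bound into a product over sites, and produces the retarded self-interaction.

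### 1.1 Related Work

**Associative memory.** Newman [22] proved that energy barriers surround the patterns when $\alpha$ is small. Komlós and Paturi [18] and Demircigil et al. [11] proved error-correction guarantees at sufficiently small loads. Bovier and Niederhauser [5] studied the spin-glass transition of the $p$-spin memory, and Ali et al. [2] determined the free energy for $p=2$. These works do not identify the trajectory. Mean-field equations for dense memories were derived non-rigorously by Mimura et al. [21] for synchronous updates and by Clark [7] for graded neurons.

**Dynamics of Ising spin glasses.** The equations for Glauber dynamics in the Sherrington–Kirkpatrick (SK) model go back to Sommers [25]. Grunwald [16] proved large deviation bounds for the averaged dynamics at positive temperature. MacLaurin [20] studied the one-time law of spins and fields for regular flip rates. Dandi, Gamarnik, Pernice, and Zdeborová [8] obtained equations for sweeps in the SK model through an approximation that updates blocks of linear size. Our theorem treats the single-spin dynamics itself, for every $p$, and allows discontinuous flip rates.

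**Langevin dynamics.** Mean-field limits for continuous spins are known in many settings [3, 4, 13], and universality is known for pair interactions with independent entries [9, 10]. We take two ideas from this literature: averaging the probability of a path over the disorder [4, 16], and transferring a limit through a comparison that loses only $e^{o(N)}$ [10]. The Fourier integral in Section 5 is a rigorous version of the response-field integral in [15, 25].

**Lindeberg methods and message passing.** Replacement arguments are surveyed and extended in [6], and the columnwise form closest to ours is that of [23]. Synchronous updates with Gaussian couplings are accessible to state evolution [12]. We include that case for comparison and do not claim it as new.

### 1.2 Organization

Section 2 states the results. Section 3 reduces the main theorem to three statements. Section 4 proves the columnwise comparison, and Section 5 the domination by independent sites. Section 6 controls the other patterns. Section 7 identifies the limit, and Section 8 discusses what remains open. Appendix A proves stability of the mean-field equations.

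## 2 Model and Main Results

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\varphi_\Sigma$ for the density of $\mathcal N(0,\Sigma)$. The transpose $\top$ does not conjugate. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Constants $A$ depend only on the model, the horizon $T$, and the nondegeneracy constant $c$ when it is present. Constants $A'$ may also depend on the auxiliary parameters $n_0,\rho,\varepsilon$. Both may change from line to line.

### 2.1 Couplings and Dynamics

Let $I$ range over the $p$-subsets of $[N]$, and put $b_N=(p-1)!/N^{p-1}$. For $\sigma\in\{\pm1\}^N$, the Hamiltonian and local fields are
$$
H(\sigma)=\sum_I(\lambda b_N+J_I)\sigma_I,\qquad h_i(\sigma)=\sum_{I\ni i}(\lambda b_N+J_I)\sigma_{I\setminus i}.
$$
We consider two ensembles.

- **Hebbian.** Here $p\ge3$, $\lambda=1$, and $J_I=b_N\sum_{\mu=1}^M\xi^\mu_I$. The patterns are independent and uniform, and $M/N^{p-1}\to\alpha\in(0,\infty)$. Set $\Delta=(p-1)!\,\alpha$.
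- **Gaussian.** Here $p\ge2$, $\lambda\in\mathbb R$, $\Delta>0$, and the $J_I$ are independent $\mathcal N(0,\Delta b_N)$ variables.

In both, the $J_I$ are centered and uncorrelated, with common variance $(\Delta+o(1))b_N$. The Gaussian ensemble with $p=2$ and $\lambda=0$ is the SK model.

Fix $T>0$ and $m_0\in[-1,1]$. Each site carries a *mark*
$$
\omega=(s_0;\ t_1<\dots<t_n;\ z_1,\dots,z_n).
$$
The initial spin $s_0\in\{\pm1\}$ has mean $m_0$. The update times are the points in $[0,T)$ of one of three schedules:

- **Glauber:** a Poisson process of rate one;
- **sequential:** $U+\mathbb Z$, with $U$ uniform on $[0,1)$;
- **synchronous:** $\mathbb Z$.

The thresholds $z_j$ are i.i.d. with an arbitrary law. These three ingredients are independent. The marks $\omega_1,\dots,\omega_N$ are i.i.d. and independent of the couplings.

A mark and outputs $s=(s_1,\dots,s_n)$ determine the left-continuous path
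$$
\sigma(t)=\sum_{l=0}^n(s_l-s_{l-1})\mathbf 1\{t>t_l\},\qquad s_{-1}=0,\quad t_0=-1. \tag{2.1}
$$
In the network, the $j$th update of site $i$ has field and output
$$
h_{ij}=h_i(\sigma(t_{ij})),\qquad s_{ij}=\operatorname{sgn}(h_{ij}+z_{ij}),
$$
and a tie leaves the spin unchanged. The choice $z=0$ is Hopfield's zero-temperature rule. The logistic law $\mathbb P(z\le x)=(1+\tanh\beta x)/2$ gives the heat bath at inverse temperature $\beta$.

In the Hebbian ensemble, the term $\lambda b_N$ stores the target pattern $\xi^0=(1,\dots,1)$. For symmetric threshold laws, any other target reduces to this one through $\sigma_i\mapsto\xi^0_i\sigma_i$. The retrieval overlap and the two-time correlation are
$$
\widehat m(t)=\frac1N\sum_i\sigma_i(t),\qquad \widehat C(t,u)=\frac1N\sum_i\sigma_i(t)\sigma_i(u).
$$

Let $g(\omega)$ be the minimum of $1$ and the gaps $t_j-t_{j-1}$. It equals $1$ for the last two schedules. Poisson times are uniform given their number, so in all cases
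$$
\mathbb E[a^n g^{-3/4}]<\infty\quad\text{for every }a>0. \tag{2.2}
$$

### 2.2 The Effective Neuron

An *order parameter* is a triple $\vartheta=(m,C,G)$ of bounded Borel functions. Here $m:[0,T]\to[-1,1]$, the kernel $C$ on $[0,T]^2$ is positive semidefinite with unit diagonal, and $G:[0,T]\times[-1,T]\to\mathbb R$. Let $\|\vartheta\|$ be the largest of the three supremum norms.

Given $\vartheta$ and a mark, set
$$
\Sigma_{jl}=\Delta\,C(t_j,t_l)^{p-1},\qquad
a_j(s)=\lambda m(t_j)^{p-1}+\sum_{l=0}^{j-1}(s_l-s_{l-1})G(t_j,t_l).
$$
Draw $\eta\sim\mathcal N(0,\Sigma)$ and define recursively
$$
y_j=a_j(s)+\eta_j,\qquad s_j=\operatorname{sgn}(y_j+z_j). \tag{2.3}
$$
Write $\mathbb E^\vartheta$ for expectation over the mark and $\eta$.

For $c>0$, let $\mathcal K_c$ be the closed set of order parameters such that
$$
[C(t_j,t_l)]_{j,l\le n}\succeq c\,[1+t_j\wedge t_l]_{j,l\le n}
$$
for every possible set of update times of a site. We call $\vartheta$ *nondegenerate* if it lies in some $\mathcal K_c$. The Schur product theorem and the tridiagonal inverse of a Brownian covariance then give
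$$
\Sigma\succeq\Delta c^{p-1}[1+t_j\wedge t_l],\qquad\|\Sigma^{-1}\|_{\rm op}\le A/g. \tag{2.4}
$$

For nondegenerate $\vartheta$, define the response $r_j(t)=\partial_{z_j}\mathbb E^\vartheta[\sigma(t)\mid\omega]$. Each of the $2^n$ output sequences has the probability of a shifted Gaussian orthant. Its derivative in $z_j$ is bounded by the maximal density of $\eta_j$, so
$$
|r_j(t)|\le2^n\Delta^{-1/2},\qquad r_j(t)=0\ \text{ if }t_j\ge t. \tag{2.5}
$$
Put $\Gamma(x)=(p-1)\Delta x^{p-2}$, and define $\mathcal T\vartheta=(m^+,C^+,G^+)$ by
$$
m^+(t)=\mathbb E^\vartheta\sigma(t),\qquad C^+(t,u)=\mathbb E^\vartheta\sigma(t)\sigma(u),\qquad
G^+(t,u)=\mathbb E\sum_{j:\,u<t_j<t}\Gamma(C(t,t_j))\,r_j(t).
$$

The mean-field equations are $\mathcal T\vartheta=\vartheta$. In terms of the response measure $\mathsf R(t,du)=\mathbb E\sum_jr_j(t)\delta_{t_j}(du)$, the field at an update time $t$ takes the familiar form
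$$
y(t)=\lambda m(t)^{p-1}+\eta(t)+(p-1)\Delta\int_{[0,t)}C(t,u)^{p-2}\,\sigma(u)\,\mathsf R(t,du).
$$

### 2.3 Main Universality Result

A *test function* is a bounded measurable function $f(\omega,s,y)$ that is Lipschitz in $y$ for the supremum norm, uniformly in $(\omega,s)$.

**Theorem 2.1.** *Fix either ensemble, any of the three schedules, any threshold law, and any $m_0$ and $T$.*

1. *The map $\mathcal T$ has exactly one nondegenerate fixed point $\vartheta^\star=(m^\star,C^\star,G^\star)$.*
2. *For every test function $f$,*
$$
\frac1N\sum_{i=1}^Nf\big(\omega_i,(s_{ij})_j,(h_{ij})_j\big)\xrightarrow{\ \mathbb P\ }\mathbb E^{\vartheta^\star}f(\omega,s,y).
$$
*Moreover, $\widehat m\to m^\star$ and $\widehat C\to C^\star$ uniformly, in probability.*
3. *In the Hebbian ensemble, $\max_{1\le\mu\le M}\sup_{t\le T}|\langle\xi^\mu,\sigma(t)\rangle|/N\to0$ in probability.*

The map $\mathcal T$ depends on the ensemble only through $(p,\lambda,\Delta)$. The memory at load $\alpha$ therefore has the same limit as the Gaussian model with $\lambda=1$ and $\Delta=(p-1)!\,\alpha$.

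**Corollary 2.2.** *Under the Glauber and sequential schedules, for every $t\le T$,*
$$
\frac1NH(\sigma(t))\xrightarrow{\ \mathbb P\ }\frac\lambda pm_0^p+\mathbb E^{\vartheta^\star}\sum_{j:\,t_j<t}(s_j-s_{j-1})y_j .
$$

*Proof.* The random-coupling part of $H(\sigma(0))$ has variance $O(N)$, so $H(\sigma(0))/N\to\lambda m_0^p/p$. Since $H$ is multilinear, each update changes it by $(s_{ij}-s_{i,j-1})h_{ij}$.

The variables $N^{-1}\sum_{i,j}h_{ij}^2$ are tight by Lemma 4.2 below. For sequential updates, apply that lemma to all possible output sequences. For Glauber updates, use the compensator $\int_0^T|h(\sigma(u))|^2du$. By Cauchy–Schwarz we may therefore truncate the fields and discard sites with many updates, at arbitrarily small cost. Theorem 2.1 applies to the truncated sum. ∎

**Remark 2.3.** Consider synchronous retrieval at zero temperature. Let $\Phi$ be the standard normal distribution function and $x=m_0^{p-1}/\sqrt\Delta$. The first two overlaps are
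$$
m_1=2\Phi(x)-1,\qquad m_2=2\,\mathbb E\,\Phi\Big(\frac{m_1^{p-1}}{\sqrt\Delta}+2(p-1)(m_0m_1)^{p-2}\Phi'(x)\,s_0\Big)-1 .
$$
The term containing $s_0$ is the first effect of the self-interaction.

## 3 Proof Roadmap and Proof of the Main Theorem

### 3.1 Proof Roadmap

**Nondegeneracy.** At zero temperature, the only noise in the fields comes from the couplings. We need enough spins to move for this noise to be nondegenerate.

**Proposition 3.1.** *Assume that the schedule is Glauber, or that $T\le1$, or that parts 1 and 2 of Theorem 2.1 hold at horizon $T-\frac12$. Then, for some $c>0$, the distance from $(\widehat m,\widehat C,0)$ to $\mathcal K_c$ tends to zero in probability.*

**Approximate self-consistency.** Sections 4–6 dominate the law of the network by finitely many laws of independent effective neurons, up to a small exponential factor. Concentration under these laws forces the empirical order parameter to be almost fixed by $\mathcal T$.

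**Proposition 3.2.** *Assume the conclusion of Proposition 3.1. Fix a test function $f$ and $\gamma>0$. There is a finite deterministic subset of $\mathcal K_c$ that w.h.p. contains some $\vartheta=(m,C,G)$ for which*
$$
\|\mathcal T\vartheta-\vartheta\|,\quad\|\widehat m-m\|_\infty,\quad\|\widehat C-C\|_\infty,\quad
\Big|\frac1N\sum_if\big(\omega_i,(s_{ij})_j,(h_{ij})_j\big)-\mathbb E^\vartheta f\Big|
$$
*are all at most $\gamma$.*

**Stability.** Nearby update times produce a logarithmic loss in the continuity of $\mathcal T$. An Osgood argument absorbs this loss.

**Lemma 3.3.** *The map $\mathcal T$ is continuous on $\mathcal K_c$. The diameter of $\{\vartheta\in\mathcal K_c:\|\mathcal T\vartheta-\vartheta\|\le\gamma\}$ tends to zero as $\gamma\to0$.*

### 3.2 Proof of the Main Theorem

Part 3 follows from Proposition 6.1. For the sequential and synchronous schedules, we prove parts 1 and 2 by induction on $\lceil2T\rceil$. Thus Proposition 3.1 is available for every schedule.

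By Proposition 3.2, the sets in Lemma 3.3 are nonempty. They are closed and nested, and their diameters tend to zero. Their intersection is therefore a single fixed point $\vartheta^\star$. Any two nondegenerate fixed points lie in a common $\mathcal K_c$, so Lemma 3.3 also gives uniqueness.

For each mark, the density of $(s,y)$ depends continuously on $\vartheta\in\mathcal K_c$. Scheffé's lemma and dominated convergence show that $\mathbb E^\vartheta f$ is continuous on $\mathcal K_c$. Letting $\gamma\to0$ in Proposition 3.2 proves part 2. ∎

## 4 Columnwise Comparison

Fix an integer $n_0$. A *list* consists of a deterministic set $\mathcal S$ of at most $n_0N$ configurations, together with pairs $(i_k,\sigma^k)\in[N]\times\mathcal S$, $k\le K$, in which each site occurs at most $n_0$ times. Its noise vector is
$$
x_k=\sum_{I\ni i_k}J_I\,\sigma^k_{I\setminus i_k}.
$$
Let $V$ be the covariance of $x$, and let $C_{kl}=\langle\sigma^k,\sigma^l\rangle/N$. Define
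$$
D_{kl}=\Delta\,C_{kl}^{p-1}\mathbf 1\{i_k=i_l\},\qquad B_{kl}=\frac1N\Gamma(C_{kl})\,\sigma^k_{i_l}\sigma^l_{i_k}.
$$
Summing over the sets $I$ that contain $i_k$ and $i_l$ shows that $(V-D-B)_{kl}$ is $o(1)$ if $i_k=i_l$, and $o(1/N)$ otherwise. Taking row sums gives, uniformly over lists,
$$
\|V-D-B\|_{\rm op}=o(1),\qquad D\succeq0,\qquad\|V\|_{\rm op}+\|B\|_{\rm F}\le A'. \tag{4.1}
$$

In the Hebbian ensemble, $x=\sum_\mu X^\mu$ is a sum of i.i.d. contributions, one per pattern. Put $\Theta_\mu=\max_{\sigma\in\mathcal S}|\langle\xi^\mu,\sigma\rangle|/N$. Restoring the terms with repeated indices gives
$$
X^\mu_k=\xi^\mu_{i_k}\big(\langle\xi^\mu,\sigma^k\rangle/N\big)^{p-1}+O(1/N),\qquad|X^\mu_k|\le\Theta_\mu^2+A/N. \tag{4.2}
$$
Fix $0<\kappa<1/(2p)$. Call $\mu$ *heavy* if $\Theta_\mu>N^{\kappa-1/2}$, and *light* otherwise. Set
$$
x^\circ=\sum_{\mu\text{ light}}X^\mu,\qquad W=\sum_{\mu\text{ heavy}}\Theta_\mu^2 .
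$$
In the Gaussian ensemble, set $x^\circ=x$ and $W=0$. For large $N$, in both cases,
$$
\|x-x^\circ\|_\infty\le2W. \tag{4.3}
$$

**Lemma 4.1.** *Fix $R<\infty$. Uniformly over lists and over $w\in\mathbb C^K$ with $|w|\le R\sqrt N$,*
$$
\Psi(w):=\mathbb E\exp\big(NW/4+w^\top x^\circ\big)=\exp\big(\tfrac12w^\top Vw+O(\sqrt N)\big).
$$

*Proof.* The Gaussian case is exact. In the Hebbian case, $\Psi=\psi^M$, where
$$
\psi=\mathbb E[e^Z;\text{ light}]+\mathbb E[e^{N\Theta_1^2/4};\text{ heavy}],\qquad Z=w^\top X^1 .
$$
Hoeffding's inequality gives $\mathbb P(\Theta_1>u)\le2n_0Ne^{-Nu^2/2}$. The second term is therefore smaller than every power of $N$.

The variable $Z$ is a polynomial of degree $p$ in independent signs, with
$$
\mathbb EZ=0,\qquad\mathbb EZ^2=\frac{w^\top Vw}M,\qquad\mathbb E|Z|^2=O(N^{2-p}).
$$
For real polynomials $P$ of degree $p$ and $q\ge2$, hypercontractivity states that $\|P\|_q\le(q-1)^{p/2}\|P\|_2$ [24, Theorem 9.21]. Apply this to the real and imaginary parts of $Z$. Taking $q=3$, and then $q$ a small multiple of $N^{1/p}$, we obtain
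$$
\mathbb E|Z|^3=O(N^{3-3p/2}),\qquad\mathbb P(|Z|>1)\le e^{-c'N^{1/p}}
$$
for some $c'>0$.

On the light event, (4.2) gives $|Z|=O(N^{2\kappa})$. Since $2\kappa<1/p$, the contribution of $|Z|>1$ to $\psi$ is also smaller than every power of $N$. On the remaining event we expand $e^Z$ to second order, and find
$$
\psi=1+\frac{w^\top Vw}{2M}+O(N^{3-3p/2})=\exp\Big(\frac{w^\top Vw}{2M}+O(N^{3-3p/2})\Big).
$$
Without the error term, this is the transform of a covariance-matched Gaussian column. The $M$ replacements cost $O(N^{2-p/2})$ in total, which is $O(\sqrt N)$ for $p\ge3$. ∎

**Lemma 4.2.** *For each $n_0$ there is $R$ with the following property. In any deterministic family of at most $2^{n_0N}$ lists, w.h.p. every list has $W\le R$ and $|x^\circ|\le R\sqrt N$. In particular, for some $R_0$, w.h.p.*
$$
\max_\sigma|h(\sigma)|^2\le R_0N. \tag{4.4}
$$

*Proof.* Apply Lemma 4.1 to $\sqrt N$ times the points of a $\frac12$-net of the unit sphere in $\mathbb R^K$. The net has at most $5^K$ points, so $\mathbb E\exp(NW/4+\sqrt N|x^\circ|/2)\le e^{A'N}$. Markov's inequality and a union bound prove the first claim. For (4.4), use the $2^N$ lists $(i,\sigma)_{i\le N}$ and (4.3). ∎

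## 5 Domination by Independent Sites

Fix $\rho\in(0,1)$ and $\varepsilon\in(0,\frac14)$. Call a site *regular* if $g(\omega_i)\ge\rho$. A regular site has at most $1+T/\rho$ updates. By (2.2), w.h.p. there are at most $(T+2)N$ updates, and at most $A\rho^{3/4}N$ of them belong to irregular sites. We condition on marks with these properties and write $\mathbb E_\omega$ for the conditional expectation.

### 5.1 Fixed Histories and the Empirical Response

A *history* $\mathbf s$ assigns an output to every update. It determines the paths, and hence $\widehat m$ and $\widehat C$, without reference to the couplings. Number the updates of regular sites by $k\le K$, with sites $i_k$ and times $t^k$. The history defines the list with $\sigma^k=\sigma(t^k)$ and $\mathcal S=\{\sigma(t):t\le T\}$.

Let $\zeta_k$ be independent standard Gaussians conditioned on $|\zeta_k|\le\varepsilon^{-1/2}$. They play no part in the dynamics. Define the smoothed fields
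$$
Y_k(\mathbf s)=\lambda\widehat m(t^k)^{p-1}+x_k^\circ+\varepsilon\zeta_k .
$$
They satisfy
$$
|Y_k(\mathbf s)-h_{i_k}(\sigma^k)|\le|x_k-x_k^\circ|+\sqrt\varepsilon+A/N. \tag{5.1}
$$
By Lemma 4.2, we can fix $R$ so that w.h.p. $W\le R$ and $|Y(\mathbf s)|\le R\sqrt N$ for all histories.

We now attach an order parameter to each history and each $y\in\mathbb R^K$ with $|y|\le R\sqrt N$. Let $\chi(u)=\mathbf 1\{u>0\}+\frac12\mathbf 1\{u=0\}$, and set
$$
L_{kl}=\chi(t^k-t^l)B_{kl},\qquad D_\varepsilon=D+\varepsilon^2I,\qquad\bar y_k=y_k-\lambda\widehat m(t^k)^{p-1}.
$$
Then $L+L^\top=B$. By (4.1), the symmetric part of $D_\varepsilon+L$ is $\varepsilon^2I+\frac12(D+V)+o(1)$, which is at least $\varepsilon^2I/2$ for large $N$. We may therefore define
$$
v=(D_\varepsilon+L)^{-1}\bar y,\qquad|v|\le A'\sqrt N. \tag{5.2}
$$
Set $\widehat\vartheta=(\widehat m,\widehat C,\widehat G)$, where
$$
\widehat G(t,u)=\frac1N\sum_{l\le K}\mathbf 1\{t^l>u\}\,\chi(t-t^l)\,\Gamma(\widehat C(t,t^l))\,\sigma_{i_l}(t)\,v_l. \tag{5.3}
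$$

For any order parameter $\vartheta$, write
$$
v^\vartheta(\omega,s,y)=(\Sigma+\varepsilon^2I)^{-1}(y-a(s)).
$$
Insert (2.1) for the factor $\sigma_{i_k}(t^l)$ in $(Lv)_k$. Since $\widehat G(t,u)=0$ for $u\ge t$, the result is exactly the memory sum in the definition of $a(s)$, with $G=\widehat G$. Writing $s_i,y_i,v_i$ for the coordinates belonging to site $i$, we can thus read (5.2) as
$$
v_i=v^{\widehat\vartheta}(\omega_i,s_i,y_i)\quad\text{for every regular }i. \tag{5.4}
$$

Suppose that $\|\widehat\vartheta-\vartheta\|\le\delta\le1$. The matrices $\Sigma_i+\varepsilon^2I$ have bounded size and are at least $\varepsilon^2I$, and $\|\widehat G\|_\infty\le A'$. Hence replacing $\widehat\vartheta$ by $\vartheta$ changes
$$
v\ \text{ by at most }A'\delta\sqrt N,\qquad\sum_{i\text{ regular}}\log\varphi_{\Sigma_i+\varepsilon^2I}(y_i-a_i(s_i))\ \text{ by at most }A'\delta N. \tag{5.5}
$$

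In probabilistic statements, $\mathbf s$ denotes the actual history, $y=Y(\mathbf s)$, and $W$ and $\widehat\vartheta$ are evaluated there.

**Lemma 5.1.** *For each $\delta>0$ there is a finite deterministic set of order parameters, independent of $N$, such that w.h.p. $\widehat\vartheta$ is within $\delta$ of one of them.*

*Proof.* Given $\delta_1\in(0,1)$, partition $[-1,T]$ into finitely many points and open intervals, so that w.h.p. each open interval contains at most $\delta_1N$ updates. Move one time argument within such an interval. Then $\widehat m$ and $\widehat C$ change by at most $2\delta_1$. Apart from the factor $\Gamma(\widehat C)$, at most $A'\delta_1N$ terms of (5.3) change. By Cauchy–Schwarz and (5.2), $\widehat G$ changes by at most $A'\sqrt{\delta_1}$.

Thus $\widehat\vartheta$ is close to a fixed bounded set of step functions in a finite-dimensional space. For small $\delta_1$, it lies w.h.p. in one of finitely many balls of radius $\delta/2$. Choose an order parameter in each ball that contains one. ∎

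### 5.2 The Product Bound

Let $\tau:[0,T]\to[0,\infty)$ be a tolerance. For a regular site $i$ and an order parameter $\vartheta$, define
$$
\nu_i^\tau(s,dy)=\varphi_{\Sigma_i+\varepsilon^2I}(y-a_i(s))\prod_j\mathbf 1\{s_j(y_j+z_{ij})\ge-\tau(t_{ij})\}\,dy .
$$
The measure $\nu_i^0$ is the law of the effective neuron (2.3) with covariance $\Sigma_i+\varepsilon^2I$. Write $\mathbb E^{\vartheta,\varepsilon}$ for the corresponding expectation, averaged over the mark. Each coordinate of the Gaussian has variance at least $\Delta$. Hence $\nu^\tau_i-\nu_i^0$ is a positive measure of mass at most
$$
2^{n_i}\Delta^{-1/2}\sum_j\tau(t_{ij}). \tag{5.6}
$$
This bound holds even if $\vartheta$ is degenerate.

Let $\mathcal A(\vartheta,\delta,\tau)$ be the event that
$$
|y|\le R\sqrt N,\qquad\|\widehat\vartheta-\vartheta\|\le\delta,\qquad s_{ij}(y_{ij}+z_{ij})\ge-\tau(t_{ij})\ \text{ for all regular }i\text{ and all }j.
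$$

**Proposition 5.2.** *For $\delta\le1$ and measurable functions $F_i$,*
$$
\mathbb E_\omega\Big[e^{NW/4+\sum_iF_i(s_i,y_i)};\,\mathcal A(\vartheta,\delta,\tau)\Big]
\le e^{N(A\rho^{3/4}+A\varepsilon+A'\delta+o(1))}\prod_i\int e^{F_i}d\nu_i^\tau .
$$
*The sum and product run over regular sites. The $o(1)$ is uniform in $\vartheta$, $\tau$, and the $F_i$.*

*Proof.* Fix a history. Let $q(y)$ be the density of $Y(\mathbf s)$ under the measure weighted by $e^{NW/4}$. We first remove the conditioning on $\zeta$, at the cost of a factor $(1-\varepsilon)^{-K}\le e^{A\varepsilon N}$.

Fix $y$ with $|y|\le R\sqrt N$, and let $v$ be given by (5.2). The Fourier formula for the Gaussian density of $\varepsilon\zeta$ gives
$$
q(y)=(2\pi)^{-K}\int_{\mathbb R^K}e^{-w^\top\bar y+\varepsilon^2w^\top w/2}\,\Psi(w)\,d\theta,\qquad w=v+\mathrm i\theta .
$$
Put $V_\varepsilon=V+\varepsilon^2I$ and $Q=-v^\top\bar y+\frac12v^\top V_\varepsilon v$.

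For any fixed $R_1$, Lemma 4.1 bounds the modulus of the integrand on $|\theta|\le R_1\sqrt N$ by $\exp(Q-\frac12\theta^\top V_\varepsilon\theta+o(N))$. For all $\theta$ we have $|\Psi(w)|\le\Psi(v)$. The region $|\theta|>R_1\sqrt N$ therefore contributes at most
$$
e^{Q+o(N)}e^{-\varepsilon^2R_1^2N/4}(\pi\varepsilon^2)^{-K/2}.
$$
Since $\det(2\pi V_\varepsilon)\le e^{A'N}$, a large choice of $R_1$ yields
$$
q(y)\le e^{Q+o(N)}\det(2\pi V_\varepsilon)^{-1/2}.
$$

By (4.1), the nuclear norm of $V-D$ is at most $\sqrt K\|B\|_{\rm F}+o(N)=o(N)$. Both $V_\varepsilon$ and $D_\varepsilon$ are at least $\varepsilon^2I$, so their log-determinants differ by $o(N)$. Next, (5.2) and $L+L^\top=B$ give
$$
v^\top\bar y=v^\top D_\varepsilon v+\tfrac12v^\top Bv .
$$
The terms containing $B$ therefore cancel in $Q$, and $Q=-\frac12v^\top D_\varepsilon v+o(N)$. By (5.4),
$$
q(y)\le e^{o(N)}\prod_{i\text{ regular}}\varphi_{\Sigma_i+\varepsilon^2I}(y_i-a_i(s_i)),
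$$
with $\Sigma_i$ and $a_i$ computed from $\widehat\vartheta$. The estimate is uniform in $(\mathbf s,y)$. When $\|\widehat\vartheta-\vartheta\|\le\delta$, (5.5) lets us compute them from $\vartheta$, at the cost of $e^{A'\delta N}$.

Finally, bound the expectation at the actual history by the sum of the same expectations over all fixed histories. The product no longer depends on the outputs of irregular sites, and summing over those gives at most $2^{A\rho^{3/4}N}$. The remaining sum and integral factor over regular sites. ∎

## 6 Overlaps with the Other Patterns

Write $W_{t,\kappa}$ for the value of $W$ along the actual history with horizon $t$ and exponent $\kappa$. It is nondecreasing in $t$.

**Proposition 6.1.** *In the Hebbian ensemble, $W_{T,\kappa}\to0$ in probability for every $\kappa\in(0,1/(2p))$.*

Since $\max_\mu\Theta_\mu^2\le W+N^{2\kappa-1}$, this proves part 3 of Theorem 2.1.

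*Proof.* We use induction over horizons $t\in\{0,\ell,2\ell,\dots\}$ up to $T+1$, simultaneously for all $\kappa$. The step $\ell$ is the reciprocal of an integer and is chosen below. At $t=0$ the configuration is independent of the patterns, so w.h.p. no pattern is heavy.

Assume the claim at $t$. Apply Section 5 with horizon $t+\ell$, and put $W=W_{t+\ell,\kappa}$. There are at most $WN^{1-2\kappa}$ heavy patterns. Separate those that are heavy at horizon $t$ with exponent $\kappa/2$. For an update at time $t^k\le t$, (4.2) then gives
$$
|x_k-x_k^\circ|\le W_{t,\kappa/2}+WN^{1-2\kappa}\big(N^{\kappa-1}+A/N\big).
$$
The right-hand side tends to zero in probability, because $W\le R$ w.h.p. For later updates we use (4.3).

By (5.1), the following holds outside one event of vanishing probability. Whenever $w\le W<2w$, the sign constraints in $\mathcal A$ are satisfied with
$$
\tau(u)=2\sqrt\varepsilon+4w\,\mathbf 1\{u>t\}.
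$$
For all three schedules, $\mathbb E[2^n\#\{j:t<t_j<t+\ell\}]\le A\ell$. In the synchronous case this interval contains no update. Thus (5.6) and the law of large numbers give, w.h.p. and for all $w$ and $\vartheta$,
$$
\prod_i\int d\nu_i^\tau\le e^{A_0N(\sqrt\varepsilon+\ell w)},
$$
where $A_0$ depends only on $T$ and $\Delta$. Choose $\ell\le1/(8A_0)$.

Apply Proposition 5.2 with $F_i=0$ at each point of the finite set in Lemma 5.1. Outside the exceptional events, the conditional probability that $w\le W<2w$ is at most
$$
\exp\Big(N\big[-w/8+A\rho^{3/4}+A\sqrt\varepsilon+A'\delta+o(1)\big]\Big).
$$
Given $w_0>0$, choose $\rho$, $\varepsilon$, and then $\delta$ so that the three error terms sum to less than $w_0/16$. Summing over the finitely many values $w=2^jw_0\le R$ shows that $\mathbb P(W\ge w_0)\to0$. ∎

By (4.3) and (5.1), in both ensembles we now have w.h.p.
$$
|y_{ij}-h_{ij}|\le2\sqrt\varepsilon\quad\text{for every update of a regular site.} \tag{6.1}
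$$

## 7 Concentration of Observables

### 7.1 Transfer from the Product Laws

**Lemma 7.1.** *Fix $\rho$. Take $\varepsilon$ sufficiently small, and then $\delta$ sufficiently small. These choices do not depend on $\vartheta$ or $f$. Let $f(\omega,s,y)$ be measurable, and assume either that $|f|\le1$, or that $\vartheta\in\mathcal K_c$ and $|f|\le\|v^\vartheta\|_1$. Then w.h.p., $\|\widehat\vartheta-\vartheta\|\le\delta$ implies*
$$
\Big|\frac1N\sum_{i\text{ regular}}f(\omega_i,s_i,y_i)-\mathbb E^{\vartheta,\varepsilon}[f;\,g\ge\rho]\Big|\le A\rho^{1/4}.
$$

*Proof.* By (6.1), we may use the tolerance $\tau=2\sqrt\varepsilon$. Put $F_i=\pm\rho^{1/2}(f-\int f\,d\nu_i^0)$.

Under $\nu_i^0$, the vector $v^\vartheta$ has law $\mathcal N(0,(\Sigma_i+\varepsilon^2I)^{-1})$. Under either assumption, the centered variable $f$ is therefore sub-Gaussian with variance parameter at most $An_i^2/g(\omega_i)$. In the second case this uses (2.4).

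The measure $\nu_i^\tau$ is bounded by a sum of $2^{n_i}$ Gaussian laws, and $v^\vartheta$ has the same distribution under each of them. Hence $\int e^{2F_i}d\nu^\tau_i$ is bounded by a constant independent of $\varepsilon$ and $\vartheta$. Applying Cauchy–Schwarz to $\nu_i^\tau-\nu_i^0$ and using (5.6), we obtain
$$
\int e^{F_i}d\nu_i^\tau\le\exp\big(A\rho\,n_i^2/g(\omega_i)\big)+A_\rho\,\varepsilon^{1/4},
$$
where $A_\rho$ does not depend on $\varepsilon$ or $\vartheta$.

By (2.2), w.h.p. $\sum_{i\text{ regular}}n_i^2/g(\omega_i)\le A\rho^{-1/4}N$. For small $\varepsilon$ and then small $\delta$, the right-hand side of Proposition 5.2 is therefore at most $e^{A\rho^{3/4}N}$. Markov's inequality shows that a centered sum exceeding $2A\rho^{1/4}N$ has exponentially small conditional probability on $\mathcal A$. The law of large numbers for the marks replaces the average of the centerings by its expectation. ∎

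### 7.2 Proof of Proposition 3.1

**Glauber schedule.** We show that a positive proportion of sites flip in every time interval. Choose $b$ with $R_0/b^2\le e^{-T}/4$. On the event (4.4), every configuration has at most $e^{-T}N/4$ sites with $|h_i|>b$.

Fix an interval $\mathcal I\subset[0,T)$. Given the couplings, the number of updates in $\mathcal I$ with $|h_{ij}|>b$ has compensator at most $e^{-T}|\mathcal I|N/4$. The compensated count has variance $O(N)$, so the count is w.h.p. at most $e^{-T}|\mathcal I|N/3$.

There are $(e^{-T}|\mathcal I|+o_{\mathbb P}(1))N$ sites whose only update lies in $\mathcal I$, and they are all regular. By (6.1), w.h.p. at least three fifths of them have $|y_{i1}|\le b+1$.

Consider such a site under $\mathbb E^{\vartheta,\varepsilon}$, for an arbitrary $\vartheta$. Given $(s_0,t_1)$, its field is Gaussian with variance in $[\Delta,\Delta+1]$ and is independent of $z_1$. If $|y_1|\le b+1$ has conditional probability at least $\frac15$, then the mean is bounded in terms of $b$ and $\Delta$. The spin then flips with probability at least some $c_1\in(0,1)$ that depends only on $b$, $\Delta$, and the threshold law. Hence
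$$
f=\mathbf 1\{n=1,\ t_1\in\mathcal I\}\Big(\mathbf 1\{s_1\ne s_0\}-c_1\big(\mathbf 1\{|y_1|\le b+1\}-\tfrac15\big)\Big)
$$
satisfies $\mathbb E^{\vartheta,\varepsilon}f\ge0$ for every $\vartheta$.

Apply Lemmas 5.1 and 7.1 to $f/2$, with $\rho$ small in terms of $|\mathcal I|$. W.h.p., at least $c_2|\mathcal I|N$ sites have their only update in $\mathcal I$ and flip there. Here $c_2=c_1e^{-T}/5$ does not depend on $\mathcal I$.

Partition $[0,T)$ into short intervals and select $\lfloor c_2|\mathcal I|N\rfloor$ such sites for each. A site that flips at time $u$ contributes $N^{-1}e_u\otimes e_u$ to $\widehat C$, where $e_u(t)=1-2\cdot\mathbf 1\{t>u\}$. Replace this contribution by its average over $u\in\mathcal I$. This changes $\widehat C$ uniformly by at most $A$ times the mesh, and it preserves the unit diagonal. Counting also the sites with no update, the new kernel w.h.p. dominates
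$$
\frac{e^{-T}}2\,1\otimes1+\frac{c_2}2\int_0^Te_u\otimes e_u\,du .
$$
Since $\mathbf 1\{\cdot>u\}=(1-e_u)/2$, the kernel $t\wedge t'$ is dominated by $\frac12\int_0^T(1\otimes1+e_u\otimes e_u)\,du$. The new kernel therefore satisfies the condition defining $\mathcal K_c$, with $c$ independent of the mesh. Letting the mesh tend to zero proves the claim.

**Sequential and synchronous schedules.** The condition is trivial for a single update time, and this covers $T\le1$. Otherwise, assume the theorem at horizon $T-\frac12$. For that limit, the $a_j$ are bounded and $\Sigma$ is uniformly positive definite. Every output sequence therefore has probability at least some $c_3>0$, given the initial spin and the update times.

Let $t_1<\dots<t_n<T$ be a possible set of update times, with $n\ge2$. Consider the sites that have an update in $[t_{n-1},t_{n-1}+\frac12)$. Their limiting proportion is at least $\frac12$. Each has exactly one update in each interval $[t_{j-1},t_j)$, $2\le j\le n$, and its vector $(\sigma_i(t_1),\dots,\sigma_i(t_n))$ is determined by time $T-\frac12$.

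It follows that w.h.p., for every $e\in\{\pm1\}^n$, at least $c_3N/4$ sites have this vector equal to $\pm e$. This holds uniformly in $t_1$. Indeed, for each output sequence, pointwise convergence of the empirical distribution function of the phase $U$ implies uniform convergence. Summing $ee^\top$ over the pairs $\pm e$ gives $[\widehat C(t_j,t_l)]\succeq c_3I/4$. Since $n\le T+1$, the claim follows. ∎

### 7.3 Proof of Proposition 3.2

By scaling, assume that $|f|\le1$ and that $f$ is $1$-Lipschitz in $y$. Fix $\rho$.

We first remove the smoothing and the truncation from the effective neuron. For a regular mark and $\vartheta\in\mathcal K_c$, the matrix $\Sigma$ lies in a fixed compact set of positive definite matrices. For small $\varepsilon$, the density $\varphi_{\Sigma+\varepsilon^2I}$ and its gradient are therefore within $\rho$ in $L^1$ of $\varphi_\Sigma$ and its gradient, uniformly.

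The pair $(s,y)$ is the same function of $\eta$ for every $\varepsilon$, and the path depends on $\eta$ and $z$ only through $\eta+z$. Hence
$$
\mathbb E^{\vartheta,\varepsilon}[\sigma(t)v^\vartheta_j\mid\omega]=-\int\sigma(t)\,\partial_j\varphi_{\Sigma+\varepsilon^2I}(\eta)\,d\eta,\qquad
r_j(t)=-\int\sigma(t)\,\partial_j\varphi_\Sigma(\eta)\,d\eta .
$$
Now consider the four functions
$$
f,\qquad\sigma(t),\qquad\sigma(t)\sigma(u),\qquad
\sum_j\mathbf 1\{t_j>u\}\chi(t-t_j)\Gamma(C(t,t_j))\,\sigma(t)\,v_j^\vartheta .
$$
Their expectations $\mathbb E^{\vartheta,\varepsilon}[\,\cdot\,;g\ge\rho]$ are within $A\rho^{3/4}$ of $\mathbb E^\vartheta f$, $m^+(t)$, $C^+(t,u)$, and $G^+(t,u)$, respectively. Here (2.2) and (2.5) bound the contribution of irregular marks, and (2.5) removes the terms with $t_j=t$.

On the empirical side, suppose that $\|\widehat\vartheta-\vartheta\|\le\delta$. Sum the same four functions over regular sites and divide by $N$. By (5.3)–(5.5) and (6.1), the results are w.h.p. within $A\rho^{3/4}+2\sqrt\varepsilon+A'\delta$ of the empirical average in Proposition 3.2, $\widehat m(t)$, $\widehat C(t,u)$, and $\widehat G(t,u)$, respectively. Choose $\varepsilon$ and then $\delta$ so that this error is at most $A\rho^{1/4}$, Lemma 7.1 applies, and $\delta\le\rho$.

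Membership in $\mathcal K_c$ restricts only the kernel $C$, so the distance from $\widehat\vartheta$ to $\mathcal K_c$ tends to zero in probability. Lemma 5.1, used with radius $\delta/4$, then gives a finite set $\mathcal N\subset\mathcal K_c$ that w.h.p. has a point within $\delta$ of $\widehat\vartheta$.

For each $\vartheta\in\mathcal N$, choose one component and one value of its arguments at which $|\mathcal T\vartheta-\vartheta|\ge\frac12\|\mathcal T\vartheta-\vartheta\|$. Apply Lemma 7.1 to the corresponding function above and to $f$. This involves finitely many events. Thus w.h.p., for any $\vartheta\in\mathcal N$ within $\delta$ of $\widehat\vartheta$, the chosen coordinate of $\widehat\vartheta$ is within $A\rho^{1/4}$ of the same coordinate of both $\vartheta$ and $\mathcal T\vartheta$. All four quantities in Proposition 3.2 are then at most $A\rho^{1/4}$. Choosing $\rho$ small completes the proof. ∎

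## 8 Discussion and Future Directions

On every bounded time interval, the non-target patterns of a dense associative memory act as Gaussian $p$-spin couplings. The retrieval curve is determined by the equation $\mathcal T\vartheta=\vartheta$, at zero and positive temperature alike.

The theorem does not cover Hebbian couplings with $p=2$. In that case one column contributes a term of order one to the exponent in Lemma 4.1, and covariance matching is not enough. The predicted equations are also different [15]. Nor do we treat Hamiltonians that retain terms with repeated indices.

The horizon is fixed, and the covering argument gives no rate of convergence. Basins of attraction, with $N\to\infty$ taken before $t\to\infty$, are now a question about the deterministic function $m^\star$. We do not determine its long-time behavior, or whether the two limits can be exchanged.

## Appendix A: Analytic Bounds

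*Proof of Lemma 3.3.* Fix $t\le T$ and a mark, and discard the updates at times $t$ or later. Suppose that $n\ge1$ updates remain, and put
$$
\Pi=\prod_{j=2}^n\min(1,t_j-t_{j-1})^{-1/2}.
$$

**Orthant derivatives.** Let $\Sigma$ have diagonal $\Delta$ and satisfy (2.4). A principal minor of $[1+t_j\wedge t_l]$ is at least the product of the gaps between its selected times. Hence every marginal density of $\mathcal N(0,\Sigma)$ and $\mathcal N(0,2\Sigma)$ is at most $A^n\Pi$. This bound and $\|\Sigma^{-1}\|_{\rm op}$ are unchanged if coordinates change sign.

Let $O(u,\Sigma)=\mathbb P(\eta_j\le u_j\text{ for all }j)$. Differentiating $O$ once in each of several distinct coordinates fixes those coordinates in the integral of $\varphi_\Sigma$. Such a derivative is at most $A^n\Pi$. One further derivative in a fixed coordinate falls on the density. Since $xe^{-x^2/4}\le1$,
$$
|\partial_j\varphi_\Sigma|\le\|\Sigma^{-1}\|_{\rm op}^{1/2}\,2^{n/2}\varphi_{2\Sigma}.
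$$
Every derivative of $O$ in $u$ with at most one repetition among its indices is therefore at most $A^n\Pi g^{-1/2}$.

The heat equation gives $\partial O/\partial\Sigma_{jl}=\partial_j\partial_lO$ for $j\ne l$. It follows that $O$ and each $\partial_rO$ are Lipschitz in $u$ and in the off-diagonal entries of $\Sigma$, with constant $A^n\Pi g^{-1/2}$.

**One mark.** Let $\vartheta,\vartheta'\in\mathcal K_c$. Let $d_0(t)$ be the supremum distance between their $(m,C)$ components up to time $t$. Let $d(t)$ also include $G(t',u)$ for $t'\le t$. The two versions of $a_j(s)$ and $\Sigma_{jl}$ differ by at most $An\,d(t_n)$. The diagonals of the two covariances agree, and linear interpolation preserves (2.4).

The probability of the output sequence $s$ is $O$ evaluated at $u_j=s_j(a_j(s)+z_j)$ and covariance $[s_js_l\Sigma_{jl}]$. Summing over $s$ and using (2.5), we find that the conditional moments of the path and the responses up to time $t$ differ by at most
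$$
A^n\min\{1,d(t_n)\Pi g^{-1/2}\}\le A^n\Pi\min\{1,d(t_n)g^{-1/2}\}. \tag{A.1}
$$
If $n=0$, they are equal.

**Averaging over the mark.** Let $\Omega(x)=x\log(2+1/x)$, with $\Omega(0)=0$. This function is increasing. Let $\Lambda$ be Lebesgue measure for the Glauber and sequential schedules, and counting measure on $\mathbb Z$ for the synchronous schedule. We claim that the expectation of (A.1) is at most
$$
E(t):=A\int_{[0,t)}\Omega(d(u))\,\Lambda(du).
$$
For the sequential and synchronous schedules this is immediate, since $n\le T+1$ and $\Pi=g=1$.

For the Glauber schedule, the density of $(t_1,\dots,t_n)$ is at most one. Change variables to $t_n$ and the gaps $g_2,\dots,g_n$, whose sum is at most $T$. Writing $d=d(t_n)$, the bound (A.1) is at most
$$
A^n\prod_{j=2}^ng_j^{-1/2}\Big(d+\sum_{j=2}^n\min\{1,d\,g_j^{-1/2}\}\Big).
$$
We have $\int_0^Tx^{-1/2}\min\{1,d\,x^{-1/2}\}\,dx\le A\,\Omega(d)$. The Dirichlet integral of $\prod g_j^{-1/2}$ over $k$ gaps with sum at most $T$ equals $(\pi T)^{k/2}/(k/2)!$. This is summable against every exponential in $k$, which proves the claim.

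**Conclusion.** Up to time $t$, the $(m,C)$ components of $\mathcal T\vartheta$ and $\mathcal T\vartheta'$ differ by at most $E(t)$. By (2.5), their $G$ components differ by at most $AE(t)+Ad_0(t)$. In particular, $\mathcal T$ is continuous on $\mathcal K_c$.

If both order parameters are within $\gamma$ of their images, then $d_0(t)\le2\gamma+E(t)$, and hence
$$
d(t)\le A\gamma+A\int_{[0,t)}\Omega(d(u))\,\Lambda(du).
$$
For counting measure, induction over the finitely many integer times shows that $d(T)\to0$ as $\gamma\to0$. For Lebesgue measure, call the right-hand side $\bar d(t)$. Then $\bar d'\le A\,\Omega(\bar d)$ almost everywhere, so
$$
\int_{A\gamma}^{\bar d(T)}\frac{dx}{\Omega(x)}\le AT .
$$
Since $1/\Omega$ is not integrable at zero, $\bar d(T)\to0$ as $\gamma\to0$, uniformly in $\vartheta$ and $\vartheta'$. ∎
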